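\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathop{\mathrm{dist}}}
\newcommand{\dv}{\mathop{\mathrm{div}}}
\allowdisplaybreaks

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{df}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\title{Harmonic measure and exit times of the simple random walk in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every subset of $\Z^d$, the harmonic measures of the simple random walk and of the Brownian motion are bounded by fixed powers of each other, on all sets of boundary edges and with constants that depend only on~$d$. We also show that the survival probabilities and the Green functions of the two processes bound each other up to a constant factor, once the domain is shrunk by a bounded distance. No regularity of the boundary is assumed.
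\\[.3cm]\textbf{Keywords:} harmonic measure, Green function, exit time, Brownian motion, Fisher information
\\[.3cm]\textbf{AMS 2020 subject classifications:} 60G50, 60J45, 60J65, 31C20
\end{abstract}

\section{Introduction and main results}
\label{s_intro}

The subject of this paper is the simple random walk (SRW) on $\Z^d$, $d\ge2$, killed on a set about which nothing is assumed. Typical examples are aggregation clusters, random obstacles, and the trace of another walk. One would like to replace the walk by a Brownian motion, but the invariance principle sees neither individual sites nor events of very small probability. Several finer comparisons are known:
\begin{itemize}
\item the KMT coupling \cite{KMT} keeps the two processes within distance $O(\ln n)$ up to time~$n$, outside an event of polynomially small probability. In simply connected planar domains it gives estimates of the Green function with power-law errors \cite{KL};
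\item there are precise results when the boundary is regular: for Lipschitz domains \cite{Va}, cones \cite{DW}, balls \cite{PP}, and (for a walk with continuous steps) analytic planar domains \cite{JK};
\item some theorems on the harmonic measure of rough sets have been carried over to the lattice one at a time. Lawler \cite{La} did this for Makarov's theorem, and Bolthausen and M\"unch-Berndl \cite{BMB} for Bourgain's.
\end{itemize}
The result closest to ours is due to Chelkak \cite[Section~7]{Ch}. For a boundary \emph{arc} of a \emph{simply connected planar} discrete domain, he proved that the discrete harmonic measure and the harmonic measure in a polygonal version of the domain satisfy
\begin{equation}
\label{eq_chelkak}
\ln\big(1+\omega_{\rm disc}^{-1}\big)\asymp\ln\big(1+\omega_{\rm cont}^{-1}\big),
\end{equation}
uniformly in the domain, the arc and the starting point. His proof applies to a large class of planar graphs. It passes through extremal length and uses all three restrictions. The restriction to arcs matters, because a bound of this form on arcs does not prevent two measures from being almost singular. To our knowledge it has remained open whether \eqref{eq_chelkak} holds for general boundary sets, for multiply connected domains, or in dimension $d\ge3$. We prove that on $\Z^d$ all three restrictions can be removed.

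To state the result we need some definitions. For a function on $\Z^d$ or on $\R^d$, put
\[
Lf(x)=\sum_{i=1}^d\big(f(x+e_i)+f(x-e_i)-2f(x)\big).
\]
Let $S$ be the continuous-time SRW with generator~$L$, and let $W$ be the Brownian motion with generator~$\Delta$. Hitting distributions do not depend on this choice of clocks.

Let $A\subset\Z^d$ be nonempty, finite or infinite. Write
\[
Q_z=z+[-\tfrac12,\tfrac12]^d,\qquad A^*=\bigcup_{a\in A}Q_a .
\]
Denote by $\partial A$ the set of edges $(z,a)$ with $z\notin A$ and $a\in A$. Each such edge corresponds to the face $Q_z\cap Q_a$ of~$A^*$. For $x\in\Z^d\setminus A$ and $E\subset\partial A$, define
\begin{align*}
H(x,E)&=\IP_x[S\text{ hits }A,\text{ and first does so through an edge of }E],\\
\omega(x,E)&=\IP_x[W\text{ hits }A^*,\text{ and first does so on a face corresponding to }E].
\end{align*}
The normalized measures are $\bar H(x,E)=H(x,E)/H(x,\partial A)$ and $\bar\omega(x,E)=\omega(x,E)/\omega(x,\partial A)$.

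\begin{theo}
\label{th_main}
There exist $\theta\in(0,1)$ and $C<\infty$, depending only on $d$, such that for every nonempty $A\subset\Z^d$ and every $x\in\Z^d\setminus A$:
\begin{itemize}
\item $C^{-1}\omega(x,\partial A)\le H(x,\partial A)\le C\,\omega(x,\partial A)$;
\item for every $E\subset\partial A$,
\[
\bar H(x,E)\le C\,\bar\omega(x,E)^\theta
\qquad\text{and}\qquad
\bar\omega(x,E)\le C\,\bar H(x,E)^\theta .
\]
\end{itemize}
\end{theo}

The first statement could also be obtained from the capacity estimates of \cite{BPP}; the new part is the second one. Together they give \eqref{eq_chelkak} for $H(x,E)$ and $\omega(x,E)$, for all $A$, $x$ and~$E$. For finite $A$, letting $x\to\infty$ gives the same bounds for the harmonic measures from infinity.

The theorem also compares individual atoms. The edges with $\bar H(x,b)>e^s\bar\omega(x,b)$ have total $\bar\omega$-mass at most $e^{-s}$, and those with $\bar H(x,b)<e^{-s}\bar\omega(x,b)$ have total $\bar H$-mass at most $e^{-s}$. Therefore
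\[
\bar H\Big(x,\Big\{b\in\partial A:\Big|\ln\frac{\bar H(x,b)}{\bar\omega(x,b)}\Big|>s\Big\}\Big)\le (C+1)e^{-\theta s},\qquad s\ge0,
\]
and the same holds with the two measures exchanged. In particular, their relative entropies are bounded by a constant depending only on~$d$. Statements on the typical size of Brownian harmonic measure at scale~$1$ thus pass to the lattice, and back, with the loss of a tight random factor.

\subsection{Exit times and Green functions}

For an open set $\Omega\subset\R^d$ and $R>0$, let
\[
\delta(\xi)=\dist(\xi,\R^d\setminus\Omega),\qquad \Omega_R=\{\xi:\delta(\xi)>R\}.
\]
For $X\in\{S,W\}$, let $\tau^X_\Omega$ be the exit time of $X$ from $\Omega$. The Green function $G^X_\Omega(x,\cdot)$ is the density of the expected occupation measure up to that time, with respect to counting or Lebesgue measure.

\begin{theo}
\label{th_exit}
There exist $R,C<\infty$, depending only on $d$, such that for every open set $\Omega\subset\R^d$ and every $x\in\Omega_R\cap\Z^d$:
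\begin{itemize}
\item for all $t\ge0$,
\[
\IP_x[\tau^S_{\Omega_R}>t]\le C\,\IP_x[\tau^W_\Omega>t],\qquad
\IP_x[\tau^W_{\Omega_R}>t]\le C\,\IP_x[\tau^S_\Omega>t];
\]
\item for all $y\in\Omega_R\cap\Z^d$ with $y\ne x$,
\[
G^S_{\Omega_R}(x,y)\le C\,G^W_\Omega(x,y),\qquad
G^W_{\Omega_R}(x,y)\le C\,G^S_\Omega(x,y).
\]
\end{itemize}
\end{theo}

For these quantities, then, the logarithmic displacement in the KMT coupling can be replaced by a constant. There is also no additive error, so the bounds remain meaningful for exponentially small probabilities. As $t\to\infty$, the first statement reduces to inequalities between principal eigenvalues, of a type that goes back to Weinberger \cite{We}.

\subsection{Approximation of positive harmonic functions}

We say that $f:\Z^d\to\R$ is \emph{discrete harmonic} in $U\subset\R^d$ if $Lf=0$ on $U\cap\Z^d$. Theorem~\ref{th_main} and the second part of Theorem~\ref{th_exit} will be deduced from the following result.

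\begin{theo}
\label{th_approx}
There exist $R_0,C<\infty$, depending only on $d$, such that for every open set $\Omega\subset\R^d$ and every $R\ge R_0$:
\begin{itemize}
\item if $u\ge0$ is harmonic in $\Omega$, there is $f\ge0$, discrete harmonic in $\Omega_R$, with $|f-u|\le CR^{-2}u$ on $\Omega_R\cap\Z^d$;
\item if $f\ge0$ is discrete harmonic in $\Omega$, there is $u\ge0$, harmonic in $\Omega_R$, with $|u-f|\le CR^{-2}f$ on $\Omega_R\cap\Z^d$.
\end{itemize}
\end{theo}

\begin{rem}
The order $R^{-2}$ is optimal. Take $\Omega=B(0,2R)$ and $u(\xi)=16R^4+\mathrm{Re}(\xi_1+i\xi_2)^4$, so that $0\le u\le32R^4$ and $Lu=4$. Suppose that $f$ is discrete harmonic in $\Omega_R$ and $|f-u|\le\eps u$ there. Optional stopping gives $4\,\IE_0\tau^S_{B(0,R/2)}\le64\eps R^4$, hence $\eps\ge cR^{-2}$.
\end{rem}

\begin{rem}
One cannot take $\theta=1$ in Theorem~\ref{th_main}, nor $R=0$ in Theorem~\ref{th_exit}. Let $A$ be the complement of a coordinate axis. An edge at distance $n$ has discrete harmonic measure of order $e^{-\gamma n}$, where $\cosh\gamma=d$. Its Brownian harmonic measure has the smaller order $e^{-\pi n\sqrt{d-1}}$. The two survival probabilities in $\R^d\setminus A^*$ decay at the rates $2(d-1)$ and $\pi^2(d-1)$. We do not determine the best $\theta$ or~$R$.
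\end{rem}

If $u\ge0$ is harmonic, then $|Lu|\le C\delta^{-4}u$, and a discrete harmonic function is obtained by summing this defect along the killed walk. This is how Denisov and Wachtel \cite{DW} proceed in cones, where the geometry makes the sum converge. With no geometry available, we argue differently. We integrate the defect by parts against the killed heat kernel, and then use the Bochner identity for the Fisher information density $|\nabla u|^2/u$. This replaces the total error by an error that accumulates at rate $R^{-4}$, and only in the layer where $\delta$ is of order~$R$. In that layer the process is stopped at rate $R^{-2}$, so the relative error is $O(R^{-2})$.

The analytic ingredients are classical. The Bochner identity is used as in the gradient estimates of Cheng--Yau \cite{CY} and Hamilton \cite{Ha}, and the integration by parts that controls fourth powers of gradients is of the kind found in \cite{LV}. Smoothing a discrete harmonic function to get an almost harmonic one is also a known device; see e.g.~\cite{Pe}.

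\section{Lattice functions as functions on $\R^d$}
\label{s_spline}

We begin by placing the solutions of the discrete and continuous heat equations in a common framework.

\subsection{Notations}

The letters $c,C$ denote positive constants depending only on $d$, which may change from line to line. The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ refer to such constants. In Sections~\ref{s_interior} and~\ref{s_error}, constants may also depend on a parameter~$\lambda$, which will later be chosen in terms of~$d$. The number $R$ is always assumed to exceed a sufficiently large constant.

We write $|\nabla^ku|$ for the Euclidean norm of the tensor of spatial derivatives of order~$k$, and
\[
\cC_\rho(t,\xi)=(t-\rho^2,t+\rho^2)\times B(\xi,\rho).
\]
Set $D_if(z)=f(z)-f(z-e_i)$ and $D^\alpha=\prod_iD_i^{\alpha_i}$. For $u\in C^4$, Taylor's formula gives
\begin{equation}
\label{eq_taylor}
(L-\Delta)u(\xi)=\sum_{i=1}^d\int_{-1}^1\frac{(1-|r|)^3}{6}\,\partial_i^4u(\xi+re_i)\,dr .
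\end{equation}

\subsection{The spline extension}

Let $N_k$ be the $k$-fold convolution of $\mathbf 1_{[0,1]}$, and put $\beta(\xi)=\prod_iN_6(\xi_i+3)$. This function is even, nonnegative, of class $C^4$, and supported in $[-3,3]^d$. It satisfies $\int\beta=1$ and $\sum_{z\in\Z^d}\beta(\xi-z)=1$. The \emph{spline extension} of $f:\Z^d\to\R$ is
\[
\tilde f(\xi)=\sum_{z\in\Z^d}f(z)\beta(\xi-z).
\]
This operation commutes with $L$. Since $N_k'(r)=N_{k-1}(r)-N_{k-1}(r-1)$,
\begin{equation}
\label{eq_spline}
\partial^\alpha\tilde f(\xi)=\sum_zD^\alpha f(z)\prod_iN_{6-\alpha_i}(\xi_i-z_i+3),\qquad|\alpha|\le4 .
\end{equation}
The $k$ integer translates of $N_k$ that do not vanish on $(0,1)$ are linearly independent on that interval \cite{dB}. The same is then true of their tensor products on a unit cube, so \eqref{eq_spline} implies
\begin{equation}
\label{eq_inverse}
|D^\alpha f(z)|^2\lesssim\int_{z+[0,1]^d}|\partial^\alpha\tilde f|^2,\qquad|\alpha|=2 .
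\end{equation}

\subsection{Interior estimates}
\label{s_interior}

\begin{df}
Let $\lambda\ge0$, let $I$ be an open interval and let $U\subset\R^d$ be open. A function $u$ is \emph{$\lambda$-admissible} in $I\times U$ if it is of one of two types.
\begin{itemize}
\item \emph{Continuous type:} in $I\times U$ we have $u\ge0$ and $\partial_tu=\Delta u$, and $e^{-\lambda t/R^2}u$ is nonincreasing in~$t$.
\item \emph{Lattice type:} $u(t,\cdot)$ is the spline extension of a function $f(t,\cdot)\ge0$. On $I\times(U\cap\Z^d)$ we have $\partial_tf=Lf$, and $e^{-\lambda t/R^2}f$ is nonincreasing in~$t$.
\end{itemize}
\end{df}

A function of lattice type satisfies $\partial_tu=Lu$ at all points at distance more than $3\sqrt d$ from the complement of~$U$.

We use two standard facts. Let $\rho$ be large, and let $h$ solve $\partial_th=\Delta h$ in $\cC_\rho=\cC_\rho(t,\xi)$. If $h\ge0$, the parabolic Harnack inequality \cite{Mo} gives
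\begin{equation}
\label{eq_harnack}
\sup_{B(\xi,3\rho/4)}h(t-\tfrac34\rho^2,\cdot)\lesssim\inf_{\cC_{3\rho/4}}h .
\end{equation}
Without any sign condition,
\begin{equation}
\label{eq_cauchy}
\sup_{\cC_{3\rho/4}}|\partial^\alpha h|^2\lesssim\rho^{-2|\alpha|-d-2}\int_{\cC_\rho}h^2,\qquad|\alpha|\le4 .
\end{equation}
Both facts hold also for $\partial_th=Lh$ on $\Z^d$, with $D^\alpha$ in place of $\partial^\alpha$ and sums in place of spatial integrals. For the Harnack inequality, the $L^2$ mean value inequality and the Caccioppoli inequality in this setting, see \cite{De}. The last two give \eqref{eq_cauchy} by iteration, because differences of solutions are solutions.

\begin{lem}
\label{l_interior}
Let $u$ be $\lambda$-admissible in $\cC_{R/2}(t,\xi)$. Then:
\begin{itemize}
\item[(a)] on $\cC_{R/4}(t,\xi)$ we have $u\asymp u(t,\xi)$ and $|\nabla^ku|\lesssim R^{-k}u(t,\xi)$ for $k\le4$;
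\item[(b)] $\displaystyle\sup_{|\xi'-\xi|\le1}|\nabla^4u(t,\xi')|^2\lesssim R^{-d-6}\int_{\cC_{R/4}(t,\xi)}|\nabla^2u|^2$;
\item[(c)] if $u$ is of lattice type and $\xi\in\Z^d$, then $u(t,\xi)=(1+O(R^{-2}))f(t,\xi)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $h=u$ or $h=f$, according to the type, and take $\rho=R/2$. For $(s,\zeta)\in\cC_{3\rho/4}$, the monotonicity assumption gives $h(s,\zeta)\le e^\lambda h(t-\frac34\rho^2,\zeta)$. By \eqref{eq_harnack}, all values of $h$ on $\cC_{3R/8}$ are therefore comparable. Now \eqref{eq_cauchy} bounds the derivatives or differences of order $k$ on $\cC_{9R/32}$ by $CR^{-k}$ times any one of these values. Together with \eqref{eq_spline}, this proves~(a). It also proves~(c), since
\[
\tilde f(z)-f(z)=\frac12\sum_{y\in\Z^d}\beta(y)\big(f(z+y)+f(z-y)-2f(z)\big).
\]
For~(b), apply \eqref{eq_cauchy} with $\rho=R/8$ and $|\alpha|=2$ to the second derivatives, or second differences, of~$h$. For the lattice type, use then \eqref{eq_spline} on the left-hand side and \eqref{eq_inverse} on the right-hand side.
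\end{proof}

\section{Estimating the discretization error}
\label{s_error}

Let $\Omega$ be a bounded open set. By mollifying the indicator of $\Omega_{7R/2}$, we obtain a smooth function $\chi:\R^d\to[0,1]$ such that
\[
\chi=0\text{ outside }\Omega_{3R},\qquad\chi=1\text{ on }\Omega_{4R},\qquad|\nabla^k\chi|\lesssim R^{-k}\quad(k=1,2).
\]
The next lemma is the central estimate of the paper. It bounds the error made in the whole domain by terms that involve only the boundary layer and the two ends of the time interval.

\begin{lem}
\label{l_fisher}
Let $T>0$. Let $v$ be $\lambda$-admissible and $u$ be $0$-admissible in $(-R^2,T+R^2)\times\Omega_R$, and put $w(s,\xi)=u(T-s,\xi)$. Then
\[
\Big|\int_0^T\!\!\int\chi\,v\,(L-\Delta)w\Big|\lesssim\cE,
\]
where
\[
\cE=R^{-4}\int_0^T\!\!\int_{\Omega_{2R}\setminus\Omega_{5R}}vw+R^{-2}\int_{\Omega_{2R}}\big((vw)(0,\cdot)+(vw)(T,\cdot)\big).
\]
\end{lem}

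\begin{proof}
Adding a constant $\eps>0$ preserves admissibility, and both sides are continuous as $\eps\to0$. So we may assume that $v$ and $w$ are bounded away from zero. The symbol $\iint$ will denote integration over $[0,T]\times\Omega_{2R}$; all such integrals below are finite. Set $\phi=\ln w$, $\psi=\ln v$, and
\[
a_v=(\Delta-\partial_s)v,\qquad a_w=(\Delta+\partial_s)w .
\]
According to the type, $a_v$ equals $0$ or $(\Delta-L)v$, and likewise for~$a_w$. Define
\[
\Theta=|\nabla^2\phi|+|\nabla\phi|^2+|\nabla^2\psi|+|\nabla\psi|^2,\qquad
Z=\frac{|a_v|}{v}+\frac{|a_w|}{w}.
\]
Note that $|\nabla^2v|\le v\Theta$ and $|\nabla^2w|\le w\Theta$. Lemma~\ref{l_interior} applies at every point of $[0,T]\times\Omega_{2R}$. With \eqref{eq_taylor}, it shows that $\Theta\lesssim R^{-2}$ and $Z\lesssim R^{-4}$ there. The main task is to prove that
\begin{equation}
\label{eq_J}
J:=\iint vw\,\Theta^2\lesssim\cE .
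\end{equation}
Since $\Theta\lesssim R^{-2}$, we already know that
\begin{equation}
\label{eq_Jchi}
J\le\iint\chi vw\,\Theta^2+C\cE .
\end{equation}

\emph{Step 1: the Hessians.} Let $I=|\nabla w|^2/w$. The chain rule gives the Bochner identity
\[
(\Delta+\partial_s)I=2w|\nabla^2\phi|^2+2\nabla\phi\cdot\nabla a_w-|\nabla\phi|^2a_w .
\]
Multiplying by $\chi v$ and integrating by parts, we get
\begin{align*}
2\iint\chi vw|\nabla^2\phi|^2={}&\iint I\,(\Delta-\partial_s)(\chi v)+\Big[\int\chi vI\Big]_{s=0}^{s=T}\\
&+2\iint a_w\dv(\chi v\nabla\phi)+\iint\chi v|\nabla\phi|^2a_w .
\end{align*}
The terms in which a derivative falls on $\chi$ are supported in $\Omega_{2R}\setminus\Omega_{5R}$, and their integrands are $O(R^{-4}vw)$ by Lemma~\ref{l_interior}(a). They contribute $O(\cE)$. So does the bracket, because $I\lesssim R^{-2}w$. The remaining terms add up to
\[
\iint\chi vw\Big(|\nabla\phi|^2\,\frac{a_v}{v}+\big(2\nabla\psi\cdot\nabla\phi+2\Delta\phi+|\nabla\phi|^2\big)\frac{a_w}{w}\Big),
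\]
and the expression in large parentheses is $O(\Theta Z)$. The same computation applies with $v$ and $w$ exchanged and time reversed. Hence
\begin{equation}
\label{eq_hess}
\iint\chi vw\big(|\nabla^2\phi|^2+|\nabla^2\psi|^2\big)\lesssim\iint\chi vw\,\Theta Z+\cE .
\end{equation}

\emph{Step 2: the gradients.} Since $u$ is $0$-admissible, $\partial_sw\ge0$, and so $\Delta w\le a_w$. Therefore
\begin{equation}
\label{eq_gradw}
|\nabla\phi|^2=\frac{\Delta w}{w}-\Delta\phi\le Z+\sqrt d\,|\nabla^2\phi| .
\end{equation}
For $\psi$ we use $v\nabla\psi=\nabla v$ and integrate by parts in space:
\begin{align*}
\iint\chi vw|\nabla\psi|^4&=-\iint v\dv\big(\chi w|\nabla\psi|^2\nabla\psi\big)\\
&\lesssim\iint\chi vw\big(|\nabla\psi|^2|\nabla^2\psi|+|\nabla\psi|^3|\nabla\phi|\big)+\cE .
\end{align*}
By Young's inequality,
\begin{equation}
\label{eq_gradv}
\iint\chi vw|\nabla\psi|^4\lesssim\iint\chi vw\big(|\nabla^2\psi|^2+|\nabla\phi|^4\big)+\cE .
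\end{equation}
Combining \eqref{eq_hess}, \eqref{eq_gradw} and \eqref{eq_gradv}, we find $\iint\chi vw\Theta^2\lesssim\iint\chi vw(\Theta Z+Z^2)+\cE$. Another use of Young's inequality gives
\begin{equation}
\label{eq_ThetaZ}
\iint\chi vw\,\Theta^2\lesssim\iint\chi vw\,Z^2+\cE .
\end{equation}

\emph{Step 3: the defects.} Let $\chi(\xi)>0$ and $R^2\le s\le T-R^2$. Then $\cC_{R/4}(s,\xi)\subset[0,T]\times\Omega_{2R}$. By \eqref{eq_taylor} and Lemma~\ref{l_interior}(a),(b),
\[
(vwZ^2)(s,\xi)\lesssim R^{-d-6}\int_{\cC_{R/4}(s,\xi)}vw\,\Theta^2 .
\]
By Fubini's theorem, these points contribute $O(R^{-4}J)$ to $\iint\chi vwZ^2$.

The other times $s\in[0,T]$ form a set of measure at most $2R^2$. For them, a bounded number of applications of Lemma~\ref{l_interior}(a) gives $(vw)(s,\xi)\lesssim(vw)(0,\xi)+(vw)(T,\xi)$. Since $Z^2\lesssim R^{-8}$, they contribute $O(\cE)$.

Now \eqref{eq_Jchi} and \eqref{eq_ThetaZ} yield $J\le CR^{-4}J+C\cE$. As $R$ is large, \eqref{eq_J} follows.

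\emph{Step 4: conclusion.} In view of \eqref{eq_taylor}, it suffices to bound, for $|r|\le1$ and $\xi'=\xi+re_i$,
\[
\iint(\chi v)(s,\xi)\,\partial_i^4w(s,\xi')=\iint\partial_i^2(\chi v)(s,\xi)\,\partial_i^2w(s,\xi').
\]
For $\xi$ in the support of $\chi$ we have $\xi'\in\Omega_{2R}$, and
\[
|\partial_i^2(\chi v)|\lesssim v\big(\Theta+R^{-2}\mathbf 1_{\Omega_{2R}\setminus\Omega_{5R}}\big),\qquad|\partial_i^2w|\le w\Theta .
\]
Also $v(s,\xi)w(s,\xi')\lesssim\sqrt{(vw)(s,\xi)\,(vw)(s,\xi')}$ by Lemma~\ref{l_interior}(a). By the Cauchy--Schwarz inequality the integral is $O(J+\cE)$, which is $O(\cE)$ by~\eqref{eq_J}.
\end{proof}

\section{Proof of Theorems \ref{th_exit} and \ref{th_approx}}
\label{s_comparison}

We treat both directions at once. Let $(X,Y)$ be either $(S,W)$ or $(W,S)$, and let $\cA$ be the generator of~$X$. For a function $F$ of the space variable, write
\[
F^\flat=F*\beta\ \text{ if }X=S,\qquad F^\flat=F\ \text{ if }X=W .
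\]
For now $\Omega$ is bounded, $\tau=\tau^X_{\Omega_R}$, and $x\in\Omega_R$ is a point of the state space of~$X$.

Let $u$ be $0$-admissible in $\R\times\Omega_1$, of continuous type if $Y=W$ and of lattice type if $Y=S$. Wherever $\delta>R/2+1$, Lemma~\ref{l_interior} applies to $u$, and $(\cA-\partial_t)u=\pm(L-\Delta)u$. Since $\beta$ is even, it follows that
\begin{gather}
u^\flat=(1+O(R^{-2}))\,u\quad\text{on }\{\delta\ge R-1\},\label{eq_flat}\\
|\cA u^\flat|\le C_0R^{-2}u^\flat,\qquad|(\cA-\partial_t)u^\flat|\le C_0R^{-4}u^\flat\quad\text{on }\Omega_R .\label{eq_crude}
\end{gather}
Here only the case $\lambda=0$ of the lemma was used, so $C_0\ge1$ depends only on~$d$. We now fix $\lambda=2C_0$.

The killed heat kernel of $X$ need not be $\lambda$-admissible, but it becomes so after a random delay. Let $\sigma$ be independent of $X$, with $\sigma-R^2$ exponentially distributed with mean $R^2/\lambda$. The next lemma says that, from time $\sigma$ on, $u$ behaves like a space-time martingale for $X$, up to a relative error that does not grow with time.

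\begin{lem}
\label{l_mart}
Let $T>0$ and $\varrho=(\tau-\sigma)\wedge T$. Put
\[
M_0=\IE_x\big[u^\flat(T,X_\sigma);\tau>\sigma\big],\qquad
M_1=\IE_x\big[u^\flat(T-\varrho,X_{\sigma+\varrho});\tau>\sigma\big].
\]
Then $|M_1-M_0|\lesssim R^{-2}M_0$.
\end{lem}

\begin{proof}
Let $p_t(\cdot)$ be the transition density of $X$ started at $x$ and killed at time~$\tau$. For $s>-R^2$, let $v(s,\cdot)$ be the function
\[
\IE\,p_{\sigma+s}=\frac{\lambda e^{\lambda}}{R^2}\,e^{\lambda s/R^2}\int_{R^2+s}^\infty e^{-\lambda t/R^2}p_t\,dt
\]
if $X=W$, and the spline extension of this function if $X=S$. The formula shows that $v$ is $\lambda$-admissible in $(-R^2,\infty)\times\Omega_R$. It vanishes where $\delta\le R-3\sqrt d$, and
\begin{equation}
\label{eq_dual}
\int v(s,\cdot)F=\IE_x\big[F^\flat(X_{\sigma+s});\tau>\sigma+s\big].
\end{equation}
Put $w(s,\cdot)=u(T-s,\cdot)$. By Dynkin's formula and \eqref{eq_dual},
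\[
M_1-M_0=\int_0^T\!\!\int v\,(\partial_s+\cA)w=\pm\int_0^T\!\!\int v\,(L-\Delta)w .
\]
We split the last integral using $1=\chi+(1-\chi)$. The first part is estimated by Lemma~\ref{l_fisher}. For the second we use that $|(L-\Delta)w|\lesssim R^{-4}w$ on the support of~$v$. By \eqref{eq_dual}, $\int(vw)(0,\cdot)=M_0$ and $\int(vw)(T,\cdot)\le M_1$. Hence
\begin{equation}
\label{eq_M}
|M_1-M_0|\lesssim R^{-2}(M_0+M_1)+R^{-4}\int_0^T\!\!\int_{\{\delta\le5R\}}vw .
\end{equation}
It remains to show that the last double integral is $O(R^2M_1)$.

Take $z\in\Omega_R$ with $\delta(z)<6R$, and let $a$ be a nearest point of $\R^d\setminus\Omega$. Let $z'$ be the point of the segment $[z,a]$ at distance $3R/4$ from~$a$. On this segment $\delta(\xi)=|\xi-a|$. Consider the event that $X$, started at~$z$, stays within distance $R/8$ of $[z,z']$ up to time $R^2$, and is within distance $R/8$ of $z'$ at that time. This event has probability at least~$c$, by scaling for $W$ and by the invariance principle for~$S$.

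On this event $\tau\le R^2$, and up to time $R^2$ the process stays in $\{\delta\ge5R/8\}$. By a bounded number of applications of Lemma~\ref{l_interior}(a), the values $w(s+t,X_t)$, $0\le t\le R^2$, are then comparable to $w(s,z)$. Using \eqref{eq_flat} and the Markov property at time $\sigma+s$, we obtain for $0\le s<T$
\[
\IE_x\big[w^\flat(s,X_{\sigma+s});\ \varrho>s,\ \delta(X_{\sigma+s})<6R\big]
\lesssim\IE_x\big[w^\flat(\varrho,X_{\sigma+\varrho});\ s<\varrho\le s+R^2\big].
\]
By \eqref{eq_dual}, the left-hand side is at least $\int_{\{\delta\le5R\}}(vw)(s,\cdot)$. The integral over $s\in[0,T]$ of the expectation on the right is at most $R^2M_1$. Thus \eqref{eq_M} becomes $|M_1-M_0|\lesssim R^{-2}(M_0+M_1)$. Since $M_1$ is finite and $R$ is large, the lemma follows.
\end{proof}

The time before $\sigma$ is handled by a cruder bound. If $F\ge0$ and $|\cA F|\le\gamma F$ on $\Omega_R$, then Dynkin's formula and Gronwall's lemma give
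\begin{equation}
\label{eq_gronwall}
\IE[e^{-\gamma\sigma}]\,F(x)\le\IE_xF(X_{\sigma\wedge\tau})\le\IE[e^{\gamma\sigma}]\,F(x).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th_approx}]
Let $u$ be the given harmonic function (with $X=S$), or the spline extension of the given discrete harmonic function (with $X=W$). Viewed as constant in time, $u$ is $0$-admissible. For bounded $\Omega$, define
\[
g(x)=\IE_x\,u^\flat(X_\tau)
\]
where $\delta(x)\ge R-1$, and $g(x)=0$ elsewhere. This function is nonnegative and harmonic for $X$ in~$\Omega_R$.

In Lemma~\ref{l_mart}, $M_0$ does not depend on $T$, while $M_1\to\IE_x[u^\flat(X_\tau);\tau>\sigma]$ as $T\to\infty$. Adding $\IE_x[u^\flat(X_\tau);\tau\le\sigma]$ to both quantities, we get
\[
g(x)=(1+O(R^{-2}))\,\IE_x\,u^\flat(X_{\sigma\wedge\tau}).
\]
By the second bound in \eqref{eq_crude}, we may apply \eqref{eq_gronwall} to $u^\flat$ with $\gamma=C_0R^{-4}$. For this value, $\IE e^{\pm\gamma\sigma}=1+O(R^{-2})$. Hence, by \eqref{eq_flat}, $g=(1+O(R^{-2}))u$ in $\Omega_R$. Together with Lemma~\ref{l_interior}(c), this proves both statements for bounded~$\Omega$.

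For general $\Omega$, let $g_n$ be the function obtained from $\Omega\cap B(0,n)$. The sets $(\Omega\cap B(0,n))_R$ increase to $\Omega_R$, and $g_n\le2u$ in~$\Omega$. So a subsequence converges, pointwise on $\Z^d$ if $X=S$ and locally uniformly in $\Omega_R$ if $X=W$. The limit has the required properties.
\end{proof}

\begin{proof}[Proof of the first statement of Theorem \ref{th_exit}]
By monotone convergence we may assume that $\Omega$ is bounded. Consider the function equal to $\IP_\xi[\tau^Y_\Omega>t]$ for $t\ge0$, and to $1$ for $t<0$. It is nonincreasing in~$t$, and it solves the heat equation of $Y$ in $\R\times\Omega_1$, including across $t=0$. For $Y=W$ this holds because it is continuous there, hence a weak solution. For $Y=S$ it holds because all neighbours of a site of $\Omega_1$ lie in~$\Omega$.

Let $u$ be this function, or its spline extension if $Y=S$. Then $u$ is $0$-admissible, and $u^\flat(0,\cdot)=1$ on~$\Omega_R$. Let $x\in\Omega_{2R}\cap\Z^d$ and $T>0$. We apply Lemma~\ref{l_mart}, and then \eqref{eq_gronwall} with $F=u^\flat(T,\cdot)$ and $\gamma=C_0R^{-2}$. By the choice of $\lambda$, we have $\IE e^{\gamma\sigma}=2e^{C_0}$. Therefore
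\[
\IP_x[\tau>\sigma+T]\le M_1\le2M_0\lesssim u^\flat(T,x)\lesssim\IP_x[\tau^Y_\Omega>T].
\]
In the same way, the survival probability of $X$ in $\Omega_R$ defines a $0$-admissible function in $\R\times\Omega_{R+1}$. So Lemma~\ref{l_interior} gives
\[
\IP_x[\tau>T]\lesssim\IP_x[\tau>T+2R^2]\le(1-e^{-\lambda})^{-1}\,\IP_x[\tau>\sigma+T].
\]
Since $\tau^X_{\Omega_{2R}}\le\tau$, the statement holds with $2R$ in place of~$R$.
\end{proof}

\begin{proof}[Proof of the second statement of Theorem \ref{th_exit}]
Assume first that $d\ge3$. Fix a constant $r\ge R_0+10d$ so large that the relative error in Theorem~\ref{th_approx}, with $R=r$, is at most $1/2$. Let $x\ne y$ be lattice points of $U=\Omega_{10r}$, and let $h=G^Y_\Omega(\cdot,y)$.

Since $B(y,10r)\subset\Omega$, we have $h\ge c$ at the lattice points of $B(y,4r)$. By transience, $G^X_U(\xi,y)\le C$ for $|\xi-y|\ge1$. This settles the case $|x-y|\le3r$.

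Let now $|x-y|>3r$. Apply Theorem~\ref{th_approx} to $h$ in $\Omega\setminus\{y\}$. We obtain $g\ge0$, harmonic for $X$ in $\Omega_r\setminus\overline{B(y,r)}$, with $g\asymp h$ at the lattice points of this set. Let $\eta$ be the first time when $|X-y|\le3r$. Then $g(X_\eta)\ge c$; for $X=W$ this uses Harnack's inequality to pass to a nearest lattice point. By the strong Markov property and optional stopping,
\[
G^X_U(x,y)\lesssim\IP_x[\eta<\tau^X_U]\lesssim g(x)\lesssim G^Y_\Omega(x,y).
\]

For $d=2$ we pass to cylinders in $\R^3$. For an open set $V\subset\R^2$,
\[
G^S_V(x,y)=\sum_{k\in\Z}G^S_{V\times\R}\big((x,0),(y,k)\big),\quad
G^W_V(x,y)=\int_\R G^W_{V\times\R}\big((x,0),(y,t)\big)\,dt .
\]
If $|x-y|\ge1$ and $B(y,1)\subset V$, Harnack's inequality shows that the integral is comparable to the sum of its integrand over $t\in\Z$. Since $(\Omega\times\R)_R=\Omega_R\times\R$, the result for $d=3$ implies the result for $d=2$, with $R$ increased by~$1$.

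Both statements of the theorem remain true when $R$ is increased, so one value of $R$ serves for both.
\end{proof}

\section{Proof of Theorem \ref{th_main}}
\label{s_main}

We cut the trajectory into excursions away from $A$ and short pieces near~$A$. By Theorem~\ref{th_approx}, each excursion costs only a constant factor, however long it is. The number of pieces has an exponential tail, and this will produce the exponent~$\theta$.

\begin{proof}[Proof of Theorem \ref{th_main}]
Let $\Omega=\R^d\setminus A^*$, and again let $(X,Y)$ be $(S,W)$ or $(W,S)$. Write $\zeta=\tau^X_\Omega$. Fix $E\subset\partial A$. For either process, let $\Gamma_E$ be the event that it leaves $\Omega$ through an edge, or a face, belonging to~$E$. Let $P^X(E)$ and $P^Y(E)$ be the probabilities of $\Gamma_E$ for the two processes started at~$x$. We will show that
\begin{equation}
\label{eq_goal}
P^X(E)\lesssim P^Y(E)^\theta\,P^X(\partial A)^{1-\theta}.
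\end{equation}
This suffices. Indeed, since $P^X(\partial A)>0$, the choice $E=\partial A$ gives $P^X(\partial A)\lesssim P^Y(\partial A)$, and exchanging $X$ and $Y$ gives the first statement. The second follows on dividing \eqref{eq_goal} by $P^X(\partial A)$.

Almost surely, $W$ avoids the $(d-2)$-dimensional faces of all the cubes, and we work on this event. For $\xi\in\Omega$, let $[\xi]$ be a lattice point whose cube contains $\xi$, chosen by a fixed rule. Necessarily $[\xi]\notin A$.

Let $h(\xi)$ be the probability of $\Gamma_E$ for $Y$ started at $\xi\in\Omega$, and set $h=0$ outside~$\Omega$. We record two properties of~$h$. The first is local:
\begin{equation}
\label{eq_local}
\begin{aligned}
h(z')&\lesssim h(z)&&\text{if }z,z'\in\Z^d\setminus A\text{ are neighbours},\\
h(z)&\ge\tfrac1{2d}&&\text{if }(z,a)\in E\text{ for some }a .
\end{aligned}
\end{equation}
For $Y=S$, this follows by considering the first jump. For $Y=W$, the first line is Harnack's inequality in the interior of $Q_z\cup Q_{z'}$. The second holds because $W$, started at $z$, leaves $Q_z$ through each face with probability $1/(2d)$.

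For the second property, note that $h$ is harmonic for $Y$ in~$\Omega_1$. Theorem~\ref{th_approx} provides a constant $r$ and a function $g\ge0$, harmonic for $X$ in $\Omega_{r+1}$, with $g\asymp h$ on $\Omega_{r+1}\cap\Z^d$. Put $K=r+5d$. Then $g(\xi)\asymp h([\xi])$ for every state $\xi$ of $X$ with $\delta(\xi)\ge K-1$; for $X=W$ we use Harnack's inequality here. Let $\eta=\tau^X_{\Omega_K}$. Optional stopping for the nonnegative supermartingale $g(X_{t\wedge\eta})$ gives
\begin{equation}
\label{eq_far}
\IE_\xi\big[h([X_\eta]);\eta<\infty\big]\lesssim h([\xi]),\qquad\xi\in\Omega_K .
\end{equation}

Next we define stopping times $0=t_0\le t_1\le\cdots$. If $t_n=\zeta$, which includes the case $t_n=\infty$, we put $t_{n+1}=t_n$. Otherwise we make a step of one of two kinds:
\begin{itemize}
\item a \emph{far step}, if $\delta(X_{t_n})>K$. Then $t_{n+1}$ is the next time, possibly infinite, at which $\delta(X)\le K$;
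\item a \emph{near step}, if $\delta(X_{t_n})\le K$. Then $t_{n+1}$ is the minimum of $\zeta$ and the next time at which $|X-X_{t_n}|\ge3K$.
\end{itemize}
Let $\nu$ be the total number of steps. A far step that ends in finite time is followed by a near step. A near step either ends at $\zeta$ or displaces the process by at least~$3K$. Hence, on $\{\zeta<\infty\}$, the number $\nu$ is finite and is at most twice the number of near steps. Define
\[
V_n=\begin{cases}
h([X_{t_n}])&\text{if }t_n<\zeta,\\
\mathbf 1_{\Gamma_E}&\text{if }t_n=\zeta .
\end{cases}
\]
We claim that, for some constant $\Lambda>1$,
\begin{equation}
\label{eq_step}
\IE_x[V_{n+1}\mid\mathcal F_{t_n}]\le\Lambda V_n\qquad\text{on }\{t_n<\zeta\}.
\end{equation}
For a far step, this is \eqref{eq_far}. For a near step, consider the sites $z\notin A$ whose cubes meet the trajectory during $[t_n,t_{n+1}]$. Their number is bounded. They form a connected subset of $\Z^d\setminus A$, because the trajectory passes between cubes only through $(d-1)$-dimensional faces. This subset contains $[X_{t_n}]$. It also contains $[X_{t_{n+1}}]$ if $t_{n+1}<\zeta$, and the first endpoint of the exit edge if $t_{n+1}=\zeta$. So \eqref{eq_local} gives $V_{n+1}\lesssim V_n$, and \eqref{eq_step} is proved.

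By \eqref{eq_step}, $\Lambda^{-(n\wedge\nu)}V_n$ is a nonnegative supermartingale. Fatou's lemma yields
\begin{equation}
\label{eq_super}
\IE_x[\Lambda^{-\nu};\Gamma_E]\le h(x)=P^Y(E).
\end{equation}

We now bound~$\nu$. At the start of a near step there is a site $a\in A$ within distance~$2K$. With probability at least some constant $p\in(0,1)$, the process reaches $Q_a$ before moving a distance~$3K$, and in that case the step ends at~$\zeta$. Let $q$ be the probability that at least one near step is made. Then $P^X(\partial A)\ge pq$, and the probability of at least $k$ near steps is at most $q(1-p)^{k-1}$. Choose a constant $b>1$ with $b^2(1-p)<1$. We obtain
\begin{equation}
\label{eq_expmom}
\IE_x[b^\nu;\zeta<\infty]\le q\sum_{k\ge1}b^{2k}(1-p)^{k-1}\lesssim P^X(\partial A).
\end{equation}
Finally, choose $\theta\in(0,1)$ with $\Lambda^{\theta/(1-\theta)}\le b$. By H\"older's inequality,
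\[
P^X(E)\le\IE_x[\Lambda^{-\nu};\Gamma_E]^{\theta}\;\IE_x\big[\Lambda^{\theta\nu/(1-\theta)};\zeta<\infty\big]^{1-\theta}.
\]
Inserting \eqref{eq_super} and \eqref{eq_expmom} gives \eqref{eq_goal}.
\end{proof}

\end{document}
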